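\documentclass{article}

\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}

\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}

\title{{\bf The number of edge-coloured graphs\\ whose three-coloured
components are planar}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Introduction}

Let $d\geq 3$ and let $n$ be even. A {\em colourful graph} is a bipartite
multigraph $G$ on $[n]=\{1,\dots,n\}$ whose edges are divided into $d+1$ perfect
matchings, the {\em colours}. It is the dual graph of an orientable coloured
triangulation with $n$ simplices of dimension $d$. For a set $I$ of colours, let
$G_I$ be the union of the corresponding matchings. When $|I|=3$, attaching a disc
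to every two-coloured cycle of $G_I$ produces a closed surface, and $G$ has {\em
property} (P) if all these surfaces are unions of spheres. This is the case
whenever the triangulation is a manifold. Let $H_d(n)$ be the number of colourful
graphs with property (P), let $M_d(n)$ be the number of those that give
manifolds, and put
$$
\beta_d=\limsup_{n\to\infty}\frac{\log (H_d(n)/n!)}{n\log n},\qquad
\alpha_d=\limsup_{n\to\infty}\frac{\log (M_d(n)/n!)}{n\log n}.
$$
Chapuy and Perarnau \cite{CP} introduced these exponents in connection with the
question, due to Durhuus--Jonsson and Gromov, of the number of triangulated
spheres. They proved that
\begin{equation}\label{eq:CP}
\frac16\leq\beta_d\leq\frac{d-2}{6},
\end{equation}
and posed the problem of determining $\beta_d$ \cite[\S2.3]{CP}. These bounds
agree only for $d=3$, and they do not decide whether $\beta_d$ is bounded. We
know of no later improvement. Our main result solves the problem asymptotically.

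\begin{thmA}
We have
$$
\lim_{d\to\infty}\frac{\beta_d}{d}=\frac{3-\sqrt3}{8}=0.1584\dots
$$
Moreover $\beta_d\geq\frac{3-\sqrt3}{8}(d+1)-\frac12$ for every $d\geq3$.
\end{thmA}

The upper bound does not use that $G$ is bipartite, and it uses planarity only
through the existence of small separators. The constant is therefore the same if
one counts all systems of $d+1$ perfect matchings of $[n]$ in which the union of
any three is planar as an abstract graph.

By Theorem A, neither side of (\ref{eq:CP}) is sharp for large $d$. In the first
two open cases, on the other hand, the upper bound is the answer.

\begin{thmB}
We have $\beta_4=1/3$ and $\beta_5=1/2$.
\end{thmB}

The irrational constant comes from an extremal problem about forests. Call a
finite graph, properly edge-coloured with $D$ colours, {\em admissible} if any
three colours form a forest. Gerke, Greenhill and Wormald \cite{GGW} showed that
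a random $\Delta$-regular graph has such a colouring with $2\Delta$ colours,
which gives average degree $D/2$. In the other direction, a forest has no more
edges than non-isolated vertices. We show that this count is asymptotically the
only obstruction.

\begin{thmC}
Let $a_D$ be the supremum of the average degrees of admissible graphs with
$D\geq3$ colours. Then
$$
\frac{3-\sqrt3}{2}\,D\leq a_D\leq\frac{3-\sqrt3}{2}\,D+O(1).
$$
\end{thmC}

For manifolds, the bound proved in \cite{CP} is
$\alpha_d\leq\frac16+\frac3{20}(d-3)$ for $d\geq5$. Its authors expected
$\alpha_d$ and $\beta_d$ to behave differently for large $d$. Since
$\frac{3}{20}<\frac{3-\sqrt3}{8}$, Theorem A shows that $\beta_d-\alpha_d$ grows
linearly. Our last result, which improves their bound for every $d\geq7$, widens
this gap.

\begin{thmD}
Let $t_k=\lfloor k^2/4\rfloor/(2k(k-1))$. For every $d\geq3$,
$$
\alpha_d\leq t_d+\sum_{k=4}^d t_k\leq\frac{d+\log d}{8}.
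$$
In particular $\limsup_{d\to\infty}\alpha_d/\beta_d\leq 1/(3-\sqrt3)<0.79$.
\end{thmD}

We do not determine the individual values of $\beta_d$ for $d\geq6$. Nor do we
prove the conjecture of \cite{CP} that $\alpha_d$ tends to zero.

\medskip
The paper has two parts. The first consists of \S1, \S2 and \S3 and develops the
tools. In \S1 we collect three elementary facts. In \S2 we turn admissible graphs
into large families of colourful graphs, and we describe a random local structure
from which dense admissible graphs can be assembled. In \S3 we show that, in any
graph with property (P), a typical triple of colours decomposes along trees, and
we bound the total size of these trees. The second part is \S4, where the four
theorems are proved. Its main step is to reconstruct a colour from one pointer
for each branch of these trees, together with data that all the colours share.

\section{Some preliminary results}

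Throughout the paper $D=d+1$ is the number of colours, and
$$
p=\frac{3-\sqrt3}{2}.
$$
This is the only root in $(0,1]$ of the equation $3x/2=1-(1-x)^3$.

\subsection{Planar separators}

We use the following form of the Lipton--Tarjan theorem.

\begin{thm}[\cite{LT}]\label{thm:LT}
For every $\epsilon>0$ there is an integer $L\geq1$ with the following property.
The vertex set of any planar cubic multigraph with $n$ vertices can be
partitioned into connected sets of size at most $L$, so that at most
$\epsilon n$ edges join different sets.
\end{thm}

\subsection{Matchings that are short in a given graph}

\begin{lem}\label{lem:count}
Given $\Delta\geq2$ and $R\geq1$, there is a constant $K$ such that the following
hold for all $n$ and $t$.
\begin{enumerate}
\item At most $K^nn^t$ graphs on $[n]$ have maximum degree at most $\Delta$ and
at most $t$ edges.
\item Let $H$ be a graph on $[n]$ of maximum degree at most $\Delta$. There are
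at most $K^nn^t$ perfect matchings $X$ for which some graph $Y$ as in (1) has the
property that the ends of each edge of $X$ are at distance at most $R$ in
$H\cup Y$.
\end{enumerate}
\end{lem}

\begin{proof}
Orient the edges. A graph is then determined by its sequence of out-degrees and
its list of heads, which gives at most $(\Delta+1)^nn^t$ graphs. Once $Y$ is
chosen, each vertex has at most $(2\Delta)^{R+1}$ possible partners in $X$.
\end{proof}

\subsection{The tree of three partitions}\label{sec:tree}

Let $Q$ be a finite set with three partitions. We call their blocks {\em
clusters}, and regard blocks of different partitions as different clusters. Let
$\mathcal I$ be the bipartite graph that joins each point to its three clusters,
and assume that $\mathcal I$ is connected. Two points are equivalent if, for
every cluster $\Pi$, they lie in the same component of $\mathcal I-\Pi$. The
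equivalence classes are called {\em parts}. Note that two points which share two
clusters lie in the same part.

Let $\rho(\Pi)+1$ be the number of parts that meet the cluster $\Pi$. A part is
{\em irregular} if there are at least three clusters that it meets in an odd
number of points.

\begin{lem}\label{lem:tree}
The number of parts is $1+\sum_\Pi\rho(\Pi)$. Every part of odd size is
irregular, and the number of irregular parts is at most the number of clusters of
odd size.
\end{lem}

\begin{proof}
Let $\mathcal T$ be the connected graph that joins each part to the clusters it
meets. Suppose that a cycle of $\mathcal T$ passes through $P,\Pi,P'$ in this
order, and take $x\in P\cap\Pi$ and $y\in P'\cap\Pi$. No cluster other than $\Pi$
separates $x$ from $y$ in $\mathcal I$. Each part lies in one component of
$\mathcal I-\Pi$, so the rest of the cycle shows that $\Pi$ does not separate
them either. This contradicts $P\neq P'$. Hence $\mathcal T$ is a tree, and
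counting its edges gives the first claim.

Keep only the edges $P\Pi$ of $\mathcal T$ for which $|P\cap\Pi|$ is odd. In this
forest a part of even size has even degree, while a part of odd size has a
neighbour in each of the three partitions. So every leaf is a cluster, and this
cluster has odd size. A forest has at least as many leaves as vertices of degree
at least three.
\end{proof}

\section{Admissible graphs}

We write $v(\Gamma)$ and $e(\Gamma)$ for the numbers of vertices and edges of
$\Gamma$.

\subsection{From orientations to forests}

\begin{lem}\label{lem:orient}
Let $\Gamma$ be a finite loopless multigraph, properly edge-coloured with $D$
colours. Suppose that the union of any three colours has an orientation with all
out-degrees at most $1$. Then $a_D\geq 2e(\Gamma)/v(\Gamma)$.
\end{lem}

\begin{proof}
Free groups are residually finite, so for any $g$ there is a finite cover
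$\Gamma'$ of $\Gamma$, of constant degree, with girth at least $g$. The colouring
and the orientations lift to $\Gamma'$. In a graph with out-degrees at most $1$,
each component has at most one cycle. Thus each triple of colours has at most
$v(\Gamma')/g$ cycles. Delete an edge from each of these cycles. The result is
admissible, and the ratio $e/v$ has dropped by at most $\binom D3/g$.
\end{proof}

\subsection{From forests to colourful graphs}

A {\em dipole} is a pair of vertices joined by an edge of each colour. Like the
lower bounds of \cite{CP}, the next lemma builds spheres out of dipoles.

\begin{lem}\label{lem:lift}
We have $\beta_d\geq a_D/4-1/2$.
\end{lem}

\begin{proof}
Let $\Gamma$ be admissible, with vertex set $V$, and put $v=v(\Gamma)$,
$e=e(\Gamma)$. A choice of one permutation of $[k]$ for each edge defines a
$k$-sheeted cover $\Gamma'$ of $\Gamma$ on the set $V\times[k]$. Let $\pi_a$ be
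the involution that exchanges the ends of each edge of colour $a$ in $\Gamma'$
and fixes the other vertices. Define a colourful graph $G$ on
$V\times[k]\times\{\circ,\bullet\}$ by joining $(z,\circ)$ to
$(\pi_a(z),\bullet)$ in colour $a$. We obtain $(k!)^e$ distinct graphs, each with
$n=2kv$ vertices.

They have property (P). Indeed, fix three colours $a,b,c$. They form a forest in
$\Gamma'$ whose components have at most $v$ vertices. Start from the dipoles
$\{(z,\circ),(z,\bullet)\}$, each of which gives a sphere, and add the edges of
this forest one at a time. Adding an edge of colour $a$ exchanges the black ends
of two edges of colour $a$ that lie in different components. This merges the two
components, two $ab$-cycles and two $ac$-cycles. The new component has Euler
characteristic $2+2-2$, so it is again a sphere. We see also that $(z,\circ)$ and
$(z,\bullet)$ lie in one component of $G_{\{a,b,c\}}$, which has at most $2v$
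vertices.

Now transport each $G$ to $[n]$ by all $n!$ bijections. A given graph on $[n]$
arises at most $(2v)^{2n}(k!)^v$ times. For the bijection, and with it $G$, is
determined by three data: the image of each vertex in $V\times\{\circ,\bullet\}$;
the pairs $\{(z,\circ),(z,\bullet)\}$, for which there are at most $(2v)^n$
choices; and a numbering of the $k$ pairs over each point of $V$. Hence
$H_d(n)/n!\geq (2v)^{-2n}(k!)^{e-v}$, and $\beta_d\geq(e-v)/2v$.
\end{proof}

\subsection{A random profile}\label{sec:profile}

To apply Lemma \ref{lem:orient}, each vertex has to select an outgoing edge for
every triple of colours, and the two ends of an edge have to make opposite
selections for all triples at once. We construct a random selection whose law is
compatible with this requirement. It uses independent randomness for colours,
pairs and triples, as in the Aldous--Hoover representation of exchangeable
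arrays. Put
$$
r=\frac4{\sqrt3}-2,\qquad \gamma=\frac r{1-r},
$$
$$
(q_1,q_2,q_3)=\Big(\frac14,\frac{1-r}4,\frac r2\Big),\qquad
(\delta_1,\delta_2,\delta_3)=\Big(-\frac1{12},\frac{3r-1}4,\frac r2\Big).
$$
Then $0<\gamma<1$ and $|\delta_i|<1/2$. With $\theta=q_1+q_2+q_3=1/\sqrt3$ we
have
\begin{equation}\label{eq:ident}
p\,\theta=1-p,\qquad \sum_i q_i\delta_i=\frac{3r^2+12r-4}{48}=0.
\end{equation}

A {\em profile} is the outcome of the following four rounds. Within each round
the choices are independent, given the earlier rounds.
\begin{enumerate}
\item Each colour is {\em present} with probability $p$, and {\em absent}
otherwise. Each present colour receives a uniform sign.
\item Two present colours of opposite signs are joined by arcs in both directions
with probability $r$. All remaining pairs of present colours are joined by one
arc of uniform direction. An arc has {\em kind} $1$ if it joins equal signs, kind
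$2$ if it is a single arc joining opposite signs, and kind $3$ if the reverse arc
is also there. Thus, for present $a$ and $b$, an arc $a\to b$ of kind $i$ has
probability $q_i$.
\item For each present $a$ and absent $b$, choose $\ell_{ab}\in\{1,2,3\}$ with
$\P(\ell_{ab}=i)=q_i/\theta$.
\item In each triple of colours that are not all absent, choose one present
colour, the {\em exit}, as follows.
\begin{itemize}
\item If only one colour is present, it is the exit.
\item Suppose that $a,b$ are present and $c$ is absent. If $a$ and $b$ have
opposite signs, the exit is uniform. Otherwise name them so that $b\to a$, and
choose $a$ with probability $\frac12-\delta_{\ell_{ac}}$.
\item Suppose that all three are present. Call a colour {\em full} if it sends
arcs to both of the others. Two signs agree, so some colour is not full. The exit
is uniform among the colours that are not full, with two exceptions, both for
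triples with no arc of kind $3$. If the triple is transitive, and its source and
middle colour have opposite signs, then the middle colour has probability
$\frac{1+\gamma}2$ and the sink has probability $\frac{1-\gamma}2$. If the triple
is cyclic and its signs are not all equal, then the head of the arc of kind $1$
has probability $\gamma$, and each other colour has probability
$\frac{1-\gamma}2$.
\end{itemize}
\end{enumerate}

Let $a$ be present. For $b\neq a$, the {\em mark} $m_b$ is $I_i$ if there is an
arc $a\to b$ of kind $i$. It is $B_i$ if the only arc between $a$ and $b$ is
$b\to a$, of kind $i\in\{1,2\}$. It is $O_i$ if $b$ is absent and $\ell_{ab}=i$.
Let $e_{bc}$ be $1$ if $a$ is the exit of $\{a,b,c\}$, and $0$ otherwise. The
{\em $a$-view} of the profile is the list of all $m_b$ and all $e_{bc}$. Define
an involution $m\mapsto\bar m$ on marks by exchanging $I_i$ with $O_i$ and fixing
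$B_i$. The {\em mirror} of a view is obtained by replacing each $m_b$ by
$\bar m_b$ and each $e_{bc}$ by $1-e_{bc}$.

\begin{prop}\label{prop:mirror}
Conditionally on $a$ being present, the $a$-view has the same law as its mirror.
\end{prop}

\begin{proof}
Condition also on the sign of $a$. The marks are independent, and by
(\ref{eq:ident}) we have $\P(m_b=I_i)=pq_i=\P(m_b=O_i)$. The marks determine the
presence and sign of every colour, the arcs at $a$, and the labels $\ell_{ab}$.
Given the marks, $e_{bc}$ depends only on the choices made for the pair $\{b,c\}$
and the triple $\{a,b,c\}$. So the $e_{bc}$ are conditionally independent, and
$\P(e_{bc}=1)$ is a symmetric function $\omega(m_b,m_c)$ of two marks. It remains
to check that
\begin{equation}\label{eq:omega}
\omega(\bar m,\bar m')=1-\omega(m,m').
\end{equation}

Clearly $\omega(I_i,I_j)=0$ and $\omega(O_i,O_j)=1$. The rule for two present
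colours gives
$$
\omega(B_1,O_j)=\tfrac12-\delta_j,\qquad\omega(B_2,O_j)=\tfrac12,\qquad
\omega(I_i,O_j)=\tfrac12 .
$$
For $i=1$, the last equality is obtained by averaging over $\ell_{bc}$ and using
$\sum q_i\delta_i=0$.

Next, $\omega(B_i,B_j)=\frac12$. If $b$ and $c$ have equal signs, then $a$ is the
sink of a transitive triple and no exception applies. If they have opposite
signs, the value is $r+(1-r)\frac{1-\gamma}2=\frac12$.

In the remaining cases, the table gives the probability that $a$ is the exit for
each state of the pair $\{b,c\}$. A dash means that $b$ and $c$ have equal signs,
so that the first two states have probability $\frac12$ each. In the other rows
the three states have probabilities $\frac{1-r}2,\frac{1-r}2,r$.
$$
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|ccc|c}
(m_b,m_c)& b\to c& c\to b& b\leftrightarrow c&\omega\\ \hline
(B_1,I_1)&\frac12&\frac13&-&\frac12+\delta_1\\
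(B_1,I_2)&\frac12&\gamma&\frac12&\frac12+\delta_2\\
(B_1,I_3)&\frac12&\frac12&1&\frac12+\delta_3\\
(B_2,I_1)&\frac{1+\gamma}2&\frac{1-\gamma}2&\frac12&\frac12\\
(B_2,I_2)&\frac{1+\gamma}2&\frac{1-\gamma}2&-&\frac12\\
(B_2,I_3)&\frac12&\frac12&-&\frac12
\end{array}
$$
These values satisfy (\ref{eq:omega}).
\end{proof}

\section{The structure of a typical triple of colours}\label{sec:structure}

In this section $X_1,\dots,X_D$ are perfect matchings of $[n]$ such that the
union of any three is planar. We write $X_a(x)$ for the partner of $x$ in $X_a$.
For colours $a,b,c$, not necessarily distinct, $G_{abc}$ is the planar cubic
multigraph formed by $X_a,X_b,X_c$. Random colours are always uniform and
independent. If two of them coincide, we still treat them as different positions
in the triple.

Fix $\epsilon\in(0,1)$, take $L$ from Theorem \ref{thm:LT}, and put $B=3^{L+1}$.
For each multiset $\{a,b,c\}$ fix a partition of $G_{abc}$ as in that theorem.
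Its sets are called {\em pieces}.

\subsection{Choice of a threshold}\label{sec:threshold}

For vertices $x,y$ and a colour $a$, put
$$
f(x,y)=\P_b\big(X_b(x)=y\big),\qquad
f_a(x,y)=\P_{b,c}\big(\mathrm{dist}_{G_{abc}}(x,y)\leq L\big).
$$
These functions are symmetric, and they satisfy
$$
\sum_yf(x,y)=1,\qquad \sum_yf_a(x,y)\leq B,\qquad f_a\geq f,\qquad
f_a(x,X_a(x))=1.
$$
To a number $\eta\in(0,1]$ we attach the following quantities: the integer
$\Delta=\lceil B/\eta\rceil$; the number $\zeta=\epsilon\Delta^{-L-1}$; the least
integer $M$ such that $(1-(\epsilon/\Delta)^L)^M\leq\zeta$; and
$$
\eta'=\frac{\zeta^2}{2M^2L}<\eta .
$$
Define $\eta_0=1$ and $\eta_{i+1}=\eta_i'$. The intervals $[\eta_{i+1},\eta_i)$
are disjoint. So for some $i\leq(B+1)/\epsilon$, the number $\eta=\eta_i$
satisfies
\begin{equation}\label{eq:gap}
\sum_{\substack{x,y\\ \eta'\leq f(x,y)<\eta}}f(x,y)
\;+\;\E_a\sum_{\substack{x,y\\ \eta'\leq f_a(x,y)<\eta}}f_a(x,y)
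\;\leq\;\epsilon n .
\end{equation}
We fix this $\eta$. It belongs to a finite set that depends only on $\epsilon$.

Let $H_a$ be the graph on $[n]$ in which distinct vertices $x,y$ are adjacent if
$f_a(x,y)\geq\eta$. It contains $X_a$ and has maximum degree at most $\Delta$.
Its balls of radius $L$ therefore have at most $\Delta^{L+1}$ vertices. We say
that $y$ is {\em heavy} for $x$ if $f(x,y)\geq\eta$. In that case $xy$ is an edge
of every $H_a$.

\subsection{Clusters and parts}

Fix $(a,b,c)$ and a piece $Q$. The components of the subgraph of $H_a$ induced on
$Q$ are the {\em $a$-clusters} of $Q$, and similarly for $b$ and $c$. Since $Q$
is connected in $G_{abc}$, these three partitions of $Q$ satisfy the assumption
of \S\ref{sec:tree}. They define parts and numbers $\rho(\Pi)$. Let $R_{a;bc}$ be
the sum of $\rho(\Pi)$ over the $a$-clusters of all pieces. The aim of this
section is the following estimate.

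\begin{prop}\label{prop:rank}
We have $\E_{a,b,c}\,R_{a;bc}\leq(p/4+5\epsilon)\,n$.
\end{prop}

\subsection{An inequality at one vertex}

Put
$$
\lambda=(1-p)^2=1-\frac{\sqrt3}2,\qquad \mu=\frac{1+\lambda}2,\qquad
\Psi=(1-p)^3+3\lambda p=0.3038\dots
$$
Then $3\lambda<\mu<1$, and the equation defining $p$ gives
\begin{equation}\label{eq:Psi}
1-\Psi=\tfrac32\,p\,(1-2\lambda).
\end{equation}
We define a weight $\psi(x)$ from the three neighbours $X_a(x),X_b(x),X_c(x)$. If
they are all equal to one heavy vertex, then $\psi(x)=1$. If two distinct heavy
vertices occur among them, then $\psi(x)=\mu$. Otherwise $\psi(x)$ is $\lambda$
times the number of them that are not heavy, counted with multiplicity.

\begin{lem}\label{lem:psi}
For every $x$ we have $\E_{a,b,c}\,\psi(x)\geq\Psi$.
\end{lem}

\begin{proof}
Let $u_1,u_2,\dots$ be the values of $f(x,\cdot)$ at the heavy vertices. Put
$u=\sum u_i$ and $s=1-u$. Since $1-\mu=\mu-\lambda=\sqrt3/4$,
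$$
\E\,\psi(x)=\mu-(\mu-3\lambda)s^3-3(\mu-2\lambda)us^2
+\frac{\sqrt3}4\sum_iu_i^2(u_i-3s).
$$
Suppose that $s\geq2/5$. Then $u_i\leq u\leq 3s/2$, so
$u_i(u_i-3s)\geq u(u-3s)$. The expectation is therefore at least its value for a
single heavy vertex of mass $u$, which is $u^3+3\lambda(1-u)$. This function has
its minimum $\Psi$ at $u=\sqrt\lambda=1-p$.

Suppose that $s<2/5$. Then $u_i(u_i-3s)\geq-9s^2/4$, $s^3\leq0.064$ and
$us^2\leq0.096$. Hence
$$
\E\,\psi(x)\geq0.566-0.166\cdot0.064-(0.898+0.975)\cdot0.096>0.37>\Psi.
\qedhere
$$
\end{proof}

\subsection{Proof of Proposition \ref{prop:rank}}

Put $R=R_{a;bc}+R_{b;ca}+R_{c;ab}$. For a part $P$, let $\sigma(P)$ be the number
of clusters that meet both $P$ and some other part. It vanishes exactly when $P$
is a whole piece. Define
$$
\phi(P)=\begin{cases}|P|/2&\text{if }\sigma(P)=0,\\
|P|/2-1+\lambda\sigma(P)&\text{if }\sigma(P)>0.\end{cases}
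$$
The sum of the $\sigma(P)$ equals the sum of $\rho(\Pi)+1$ over the clusters with
$\rho(\Pi)>0$, so it is at most $2R$. By Lemma \ref{lem:tree}, at least $R$ parts
have $\sigma(P)>0$. Therefore
\begin{equation}\label{eq:phi}
\sum_P\phi(P)\leq\frac n2-(1-2\lambda)R .
\end{equation}

Call a part {\em exceptional} if one of the following holds.
\begin{enumerate}
\item[(i)] It is irregular.
\item[(ii)] It contains an end of an edge of $G_{abc}$ between different pieces.
\item[(iii)] It contains a vertex $x$ such that $X_a(x)$ is not heavy for $x$ but
lies within distance $L$ of $x$ in $H_b$ or in $H_c$; or the same holds after
permuting $a,b,c$.
\end{enumerate}
An $a$-cluster of odd size contains a vertex whose edge in $X_a$ leaves the
piece. By Lemma \ref{lem:tree} there are thus at most $2\epsilon n$ parts of type
(i). There are also at most $2\epsilon n$ of type (ii). For (iii), fix $x,b,c$.
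The two balls contain at most $2\Delta^{L+1}$ vertices. The probability over $a$
that $X_a(x)$ is one of them and has $f(x,X_a(x))<\eta'$ is at most
$2\Delta^{L+1}\eta'\leq\epsilon$. By (\ref{eq:gap}), the expected number of $x$
with $\eta'\leq f(x,X_a(x))<\eta$ is at most $\epsilon n$. Summing over the three
positions gives at most $6\epsilon n$ parts of type (iii) on average. So the
expected number of exceptional parts is at most $10\epsilon n$.

We claim that every other part satisfies
\begin{equation}\label{eq:part}
\phi(P)\geq\frac12\sum_{x\in P}\psi(x).
\end{equation}
Such a part has even size. Suppose first that $|P|\geq4$. No vertex of $P$ has
three equal neighbours, since its piece would then have at most two vertices. So
$\psi\leq\mu$ on $P$, while $\phi(P)\geq|P|/2-1+\lambda\geq\mu|P|/2$.

Suppose now that $P=\{x,x'\}$. A heavy neighbour of $x$ lies in the same piece
and shares all three clusters with $x$, so it equals $x'$. Conversely, suppose
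that $X_a(x)=x'$. As $P$ is not irregular, at most one of the three partitions
separates $x$ from $x'$. Hence they share a $b$-cluster or a $c$-cluster, and
$x'$ is heavy because (iii) fails. Thus the neighbours of $x$ that are not heavy
are exactly those outside $P$. If there are none, then $P$ is a piece and
$\phi(P)=1=\psi(x)$. Otherwise each of them lies in a different cluster counted
by $\sigma(P)$, and $\phi(P)=\lambda\sigma(P)\geq\psi(x)$. The same holds for
$x'$, which proves (\ref{eq:part}).

For an exceptional part, (\ref{eq:part}) fails by at most $1$. So Lemma
\ref{lem:psi} gives $\E\sum_P\phi(P)\geq\Psi n/2-10\epsilon n$. Combining this
with (\ref{eq:phi}) and (\ref{eq:Psi}), we find
$$
\E R\leq\frac{3p}4\,n+\frac{10\epsilon n}{\sqrt3-1}.
$$
By symmetry $\E R_{a;bc}=\E R/3$, and the proposition follows.\qed

\section{Proof of Theorems A, B, C and D}

\subsection{Proof of Theorem A}

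\subsubsection*{Step I: the lower bound}

Let $N$ be large. For each profile $\tau$ of \S\ref{sec:profile}, take
$\lfloor N\P(\tau)\rfloor$ vertices carrying $\tau$. Error terms in this step
depend on $D$ but not on $N$. Fix a colour $a$. No view is its own mirror. By
Proposition \ref{prop:mirror}, the number of vertices with a given $a$-view
differs by $O(1)$ from the number with the mirror view. Match these two sets by
edges of colour $a$, leaving $O(1)$ vertices unmatched. Doing this for all views
and colours gives a properly coloured loopless multigraph with $N-O(1)$ vertices
and $pDN/2-O(1)$ edges.

Fix a triple $\{a,b,c\}$. Exactly one end of each edge of colour $a$ has $a$ as
its exit for this triple. Orient the edge away from that end, and do the same for
$b$ and $c$. A vertex has at most one exit for the triple, so all out-degrees are
at most $1$. Letting $N\to\infty$ in Lemma \ref{lem:orient}, we get
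\begin{equation}\label{eq:aD}
a_D\geq pD .
\end{equation}
Lemma \ref{lem:lift} now gives $\beta_d\geq pD/4-1/2$, as required.

\subsubsection*{Step II: reconstruction of the colours}

We return to the setting and notation of \S\ref{sec:structure}. Choose $k$ so
that $k$ independent trials, each with success probability at least $\zeta$, have
at least $M$ successes with probability at least $1-\zeta$. Both $k$ and $\Delta$
are bounded in terms of $\epsilon$ alone.

\begin{prop}\label{prop:rec}
There are a graph $H$ on $[n]$ of maximum degree at most $2k\Delta$, and graphs
$Y_1,\dots,Y_D$ on $[n]$ of maximum degree at most $\Delta+2$, such that:
\begin{enumerate}
\item $\sum_a e(Y_a)\leq(p/4+12\epsilon)Dn$;
\item the ends of every edge of $X_a$ are at distance at most $3L$ in
$H\cup Y_a$.
\end{enumerate}
\end{prop}

\begin{proof}
Choose $k$ random pairs of colours $(b_j,c_j)$, and let $H$ be the union of all
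the graphs $H_{b_j}$ and $H_{c_j}$. For each $a$, let $S_a$ contain each edge of
$H_a$ independently with probability $\epsilon/\Delta$. Then
$\E\,e(S_a)\leq\epsilon n$. We use $S_a$ in a sprinkling argument, as in
percolation theory.

Fix $a$ and $x$, and let $N(x)$ be the ball of radius $L$ about $x$ in $H_a$. Let
$y\in N(x)$. A {\em detour} from $x$ to $y$ for a pair $(b,c)$ is a path of
length at most $L$ inside the piece of $G_{abc}$ containing $x$, each of whose
steps is of one of two types:
\begin{itemize}
\item an edge of $H_b\cup H_c$;
\item an edge of $H_a$ both of whose ends $z$ satisfy $f_a(x,z)<\eta'$. We call
these steps {\em rare}.
\end{itemize}
Let $\Omega_y$ be the set of pairs $(b,c)$ that admit a detour, and fix one
detour for each of them. Call $y$ {\em rich} if $|\Omega_y|\geq\zeta D^2$.

We first show that if $y$ is rich, then
\begin{equation}\label{eq:rich}
\P\big(\mathrm{dist}_{H\cup S_a}(x,y)\leq L\big)\geq1-3\zeta .
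\end{equation}
With probability at least $1-\zeta$, at least $M$ of the pairs $(b_j,c_j)$ lie in
$\Omega_y$. Conditionally on this, the first $M$ of them are independent and
uniform in $\Omega_y$. A given edge is a rare step of the detour of a uniform
element of $\Omega_y$ with probability at most $\eta'/\zeta$. Indeed, an end $z$
of this edge must then be within distance $L$ of $x$ in $G_{abc}$, and
$f_a(x,z)<\eta'$. Hence the $M$ detours have pairwise disjoint sets of rare
steps, except with probability at most $M^2L\eta'/\zeta\leq\zeta$. When they do,
the definition of $M$ shows that one of them has all its rare steps in $S_a$,
except with probability at most $\zeta$. That detour lies in $H\cup S_a$, which
proves (\ref{eq:rich}).

Now choose for each $a$ one more random pair $(b,c)$, and consider the pieces,
clusters and parts of $(a,b,c)$. Call $x$ {\em good} if every $y$ in the same
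$a$-cluster and the same part as $x$ is within distance $L$ of $x$ in
$H\cup S_a$. We claim that the expected number of vertices that are not good,
averaged over $a$, is at most $5\epsilon n$.

Let $\Pi$ be the $a$-cluster of $x$, and let $y\in\Pi$ lie in the part of $x$.
Then $y\in N(x)$. By the definition of parts, $x$ and $y$ are joined by a chain
of clusters other than $\Pi$. This gives a simple path inside the piece, whose
steps are edges of $H_b\cup H_c$, or edges of $H_a$ with both ends outside $\Pi$.
A vertex $z$ of the piece outside $\Pi$ has $f_a(x,z)<\eta$. So this path is a
detour unless the piece contains a vertex $z$ with $\eta'\leq f_a(x,z)<\eta$. It
follows that $x$ is good unless one of three events occurs.
\begin{itemize}
\item The piece of $x$ contains such a vertex $z$. By (\ref{eq:gap}), this
concerns at most $\epsilon n$ vertices $x$ on average.
\item The pair $(b,c)$ lies in $\Omega_y$ for some $y\in N(x)$ that is not rich.
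This has probability at most $\zeta\Delta^{L+1}=\epsilon$.
\item Some rich $y\in N(x)$ is at distance greater than $L$ from $x$ in
$H\cup S_a$. By (\ref{eq:rich}), this has probability at most $3\epsilon$.
\end{itemize}
The claim follows.

For each $a$-cluster $\Pi$, choose one representative in each nonempty
intersection of $\Pi$ with a part. Join these representatives by a path of
$\rho(\Pi)$ new edges. Let $Y_a$ consist of these paths, the graph $S_a$, and
those edges of $X_a$ that join different pieces or have an end that is not good.
Its maximum degree is at most $\Delta+2$, since $S_a$ and $X_a$ lie in $H_a$.

An edge of $X_a$ outside $Y_a$ has two good ends in one $a$-cluster. Each end is
within distance $L$ of a representative, and the representatives are within
distance $L$ of each other. This proves (2). By Proposition \ref{prop:rank}, the
expectation of $e(Y_a)$, averaged over $a$, is at most
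$$
(p/4+5\epsilon)n+\epsilon n+\epsilon n+5\epsilon n .
$$
So some outcome of the random choices satisfies (1).
\end{proof}

\subsubsection*{Step III: end of the proof}

We count the systems $(X_1,\dots,X_D)$ using Proposition \ref{prop:rec}. Here $K$
denotes constants that depend on $\epsilon$ and $D$ but not on $n$. The threshold
$\eta$ has a bounded number of possible values, and the numbers $e(Y_a)$ have
polynomially many. By Lemma \ref{lem:count}(1) there are at most
$K^nn^{k\Delta n}$ choices for $H$. Given $H$, Lemma \ref{lem:count}(2) leaves at
most $K^nn^{e(Y_a)}$ choices for each $X_a$. Therefore
$$
H_d(n)\leq K^n\,n^{(C(\epsilon)+(p/4+12\epsilon)D)n},
$$
where $C(\epsilon)$ does not depend on $D$. It follows that
$\limsup_d\beta_d/d\leq p/4+12\epsilon$ for every $\epsilon$. Together with
Step I, this proves Theorem A.\qed

\subsection{Proof of Theorem B}

Let $D\in\{5,6\}$. Double each edge of a triangle, keep $D$ of the six edges, and
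give them distinct colours. Any three of these edges form a connected graph on
the three vertices with exactly one cycle, so they can be oriented with all
out-degrees equal to $1$. Lemma \ref{lem:orient} gives $a_D\geq2D/3$, and Lemma
\ref{lem:lift} gives $\beta_d\geq(D-3)/6=(d-2)/6$. The reverse inequality is
(\ref{eq:CP}).\qed

\subsection{Proof of Theorem C}

The lower bound is (\ref{eq:aD}), whose proof needs only $D\geq3$. For the upper
bound, let $\Gamma$ be admissible, with $v$ vertices and average degree $xD$.
Choose three distinct colours at random. They span $3xv/2$ edges on average. A
vertex of degree $s$ meets none of them with probability $(1-s/D)^3+O(1/D)$. A
forest has no more edges than non-isolated vertices, so by convexity
$$
\frac{3x}2\leq1-(1-x)^3+O(1/D).
$$
The convex function $3x/2-1+(1-x)^3$ vanishes at $p$ and has positive derivative
there. Hence $x\leq p+O(1/D)$.\qed

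\subsection{Proof of Theorem D}

We follow the induction of \cite[\S3]{CP}, adding the non-negativity of the
$h$-vector. Write $\kappa_J$ for the number of components of $G_J$. We use the
following published facts.
\begin{enumerate}
\item[(a)] If $G$ gives a $d$-manifold and $1\leq|I|\leq d$, then every component
of $G_I$ gives a rational homology sphere of dimension $|I|-1$
\cite[\S2.2]{CP}.
\item[(b)] Given $G_{\{a,b\}}$ and the number $\kappa_{\{a,b,c\}}$, there are at
most $2^{5n}n^{\kappa_{\{a,b\}}-\kappa_{\{a,b,c\}}}$ ways to add a colour $c$ so
that the surface of $G_{\{a,b,c\}}$ is a union of spheres. The total number of
such three-coloured graphs on $[n]$ is at most $K^nn!$ for a constant $K$
\cite[\S3]{CP}.
\item[(c)] Suppose that a simplicial poset of rank $k$ and all its links are
rational homology spheres of the appropriate dimensions. Then its $h$-vector
satisfies $h_i=h_{k-i}\geq0$ \cite{St}.
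\end{enumerate}

Let $G$ give a manifold, and let $I$ be a set of $k$ colours with
$3\leq k\leq d$. Each component of $G_I$ is dual to a simplicial poset of rank
$k$. Its faces of codimension $j$ are the components that it contains of the
graphs $G_J$, for $J\subset I$ with $|J|=j$, and these components also describe
the links. By (a), fact (c) applies. Let $(h_0,\dots,h_k)$ be the sum of the
$h$-vectors of the components of $G_I$. By the definition of the $h$-vector,
$$
\sum_{J\subset I,\ |J|=j}\kappa_J=\sum_ih_i\binom{k-i}{j}.
$$
In particular $\sum_ih_i=n$. The average of
$\kappa_{\{a,b\}}-\kappa_{\{a,b,c\}}$ over distinct $a,b,c\in I$ is therefore
$$
\sum_ih_i\,\frac{i(k-i)(k-i-1)}{k(k-1)(k-2)}
=\sum_ih_i\,\frac{i(k-i)}{2k(k-1)}\leq t_kn .
$$
The equality uses $h_i=h_{k-i}$, and the inequality uses $h_i\geq0$.

So every set of $k\leq d$ colours, with $k\geq 3$, contains a triple for which
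$\kappa_{\{a,b\}}-\kappa_{\{a,b,c\}}\leq t_kn$. The set of all $d+1$ colours
contains a triple for which this difference is at most $t_dn$. Remove the colour
$c$ of such a triple, and repeat until three colours remain. Reversing this
process and using (b), we find
$$
M_d(n)\leq K^n\,n!\;n^{(t_d+t_4+t_5+\dots+t_d)n},
$$
where $K$ depends only on $d$. This is the first inequality of the theorem. The
second follows from $t_k\leq\frac18+\frac1{8(k-1)}$, and the last assertion
follows from Theorem A.\qed

\begin{thebibliography}{9}

\bibitem{CP} G.~Chapuy and G.~Perarnau, {\em On the number of coloured
triangulations of $d$-manifolds}, Discrete Comput. Geom. {\bf 65} (2021),
601--617; arXiv:1807.01022.

\bibitem{GGW} S.~Gerke, C.~Greenhill and N.~Wormald, {\em The generalized
acyclic edge chromatic number of random regular graphs}, J. Graph Theory
{\bf 53} (2006), 101--125.

\bibitem{LT} R.~J.~Lipton and R.~E.~Tarjan, {\em Applications of a planar
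separator theorem}, SIAM J. Comput. {\bf 9} (1980), 615--627.

\bibitem{St} R.~P.~Stanley, {\em $f$-vectors and $h$-vectors of simplicial
posets}, J. Pure Appl. Algebra {\bf 71} (1991), 319--331.

\end{thebibliography}

\end{document}
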